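\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\FF{{\mathbb F}}
\def\mm{{\mathfrak m}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\let\epsilon\varepsilon
\let\phi=\varphi

\begin{document}

\title[A short construction of erratic extensions]{A short construction of Artin-Schreier extensions with erratic birational behavior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Along a valuation, an Artin-Schreier cover of a surface in characteristic $p$ has two possible ramified stable forms. Cutkosky proved that in a defect extension these forms can follow one another in any order which is not eventually strongly monomial, and that the distance of the extension can be prescribed at the same time. We give a short elementary proof. It uses two normal forms of the Artin-Schreier equation which reproduce themselves under blowing up, and from which the type and the distance can be read directly. We also give a short proof that strong local monomialization can fail in a tower of two independent defect Artin-Schreier extensions. For odd $p$, the argument shows that it can fail in a single such extension.
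\end{abstract}

\maketitle

\section{Introduction}

Suppose that $K\rightarrow L$ is a finite separable extension of two dimensional algebraic function fields over an algebraically closed field $k$. Let $\omega$ be a nondiscrete valuation of $L$ of rational rank 1 which is trivial on $k$. An extension $R\rightarrow S$ of regular local rings of $K$ and $L$ dominated by $\omega$ is the germ of a mapping of surfaces, and one may try to simplify it by blowing up both rings along $\omega$. Strong local monomialization asks for regular parameters $u,v$ and $x,y$ in the resulting rings such that
\begin{equation}\label{strong}
u=\delta x^a,\quad v=y
\end{equation}
with $\delta$ a unit. This can always be achieved in characteristic zero (\cite{C0}, \cite{CP}). In characteristic $p>0$, Cutkosky and Piltant proved that it can be achieved when there is no defect, but not in general \cite[Theorems 7.35 and 7.38]{CP}.

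Now let $K\rightarrow L$ be an Artin-Schreier extension. By work of Piltant \cite{Pi} (see also \cite[Section 3]{C}), blowing up leads either to an unramified mapping or to one of the forms
\begin{equation}\label{types}
\begin{array}{lll}
\mbox{Type 1:}& u=x,& v=\tau y^p+x\Omega,\\
\mbox{Type 2:}& u=\delta x^p,& v=y,
\end{array}
\end{equation}
where $\tau,\delta$ are units in $S$ and $\Omega\in S$. The type may change under further blowing up, and in a defect extension it cannot remain equal to 2 from some point on \cite[Section 5]{C}. A defect extension also has a distance, introduced by Kuhlmann \cite{Ku}, which here is a nonpositive real number.

The main theorem of Cutkosky's paper, \cite[Theorem 5.4]{C}, says that there are no other restrictions. Every sequence of types which is not eventually 2 occurs, together with every nonpositive distance, above any given regular local ring of $K$. We prove this in full as Theorem \ref{Main}.

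The proof in \cite{C}, which is the only earlier one that we know, has two substantial ingredients. The first is a case by case analysis of the effect of blowing up $S$ on an arbitrary mapping of type 1 or 2 and on its Jacobian ideal \cite[Theorems 4.1 and 4.3]{C}. The second is a formula of Kuhlmann and Piltant \cite{KP} expressing the distance through Jacobian ideals. It is proved in the appendix of \cite{C} by means of pseudo convergent sequences and higher ramification groups.

Neither ingredient is used here. We blow up the lower ring $R$, and keep the Artin-Schreier equation in one of the forms
$$
\Theta^p-\Theta=\frac{v}{u^{pe}}\qquad\mbox{or}\qquad \Theta^p-\Theta=\frac{\mbox{unit}}{u^{pe-1}}.
$$
In both cases the integral closure of $R$ is simply $R[u^e\Theta]$, and the mapping is visibly of type 1 or 2 respectively (Lemma \ref{Closure}). A congruence on the exponents of the blowup decides which form appears next (Lemma \ref{Step}). The successive generators $\Theta$ bound the distance from below, and comparing one coefficient in $R[u^e\Theta]$ bounds it from above.

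Several of the ideas come from earlier work. The first of the two equations is the starting point of Cutkosky's construction, and we follow him in choosing the exponents from shrinking intervals. Thatte \cite[Example 8.1]{T} constructs a particular defect extension by following an Artin-Schreier equation which keeps its shape under successive blowups. Both of our equations are instances of clean ramification in the sense of Kato \cite{Ka}. Lemma \ref{Union} is classical (\cite{Z}, \cite{Ab}), and we include its short proof.

The counterexample of Cutkosky and Piltant is a tower of two defect Artin-Schreier extensions, both of which are dependent (\cite{EG}, \cite{C}). Kuhlmann \cite{Ku2} asked what happens for independent extensions. As an application of his calculations, Cutkosky gave a counterexample in a tower of two independent ones. It appears in an arXiv version of \cite{C} and was published in \cite{C2}. In Section \ref{SecTower} we prove that statement with a different example, in which a single substitution is repeated and there is no switching. For odd $p$ this also gives a counterexample of degree $p$, which we have not found in the literature.

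\section{Preliminaries}

\subsection{Notation}\label{Notation}
From now on $k$ is algebraically closed of characteristic $p>0$, and function fields have transcendence degree 2 over $k$. By a regular local ring of a function field $K$ we mean a two dimensional regular local ring with quotient field $K$ which is a localization of a finitely generated $k$-algebra. Its residue field is $k$. We write $\mm_R$ for the maximal ideal of a local ring $R$ and $\mathcal O_\nu$ for the ring of a valuation $\nu$. The Jacobian ideal $J(S/R)$ of an extension of regular local rings is generated by the determinant $\partial(u,v)/\partial(x,y)$, where $u,v$ and $x,y$ are regular parameters in $R$ and $S$. It is the zeroth Fitting ideal of $\Omega^1_{S/R}$.

A normal local domain is the intersection of the valuation rings of its quotient field which dominate it \cite[Chapter VI, \S 1, Theorem 3]{B}. It is therefore determined by these valuations.

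\subsection{Defect and distance}\label{Distance}
Let $L=K(\Theta)$ have degree $p$ over $K$, with $\Theta^p-\Theta\in K$. Let $\omega$ be a real valued valuation of $L$ and let $\nu=\omega|K$. The extension is a defect extension if $\omega$ is the only extension of $\nu$ to $L$ and the two valuations have the same value group and residue field. Its distance is then
$$
{\rm dist}(\omega/\nu)=\sup\{\omega(\Theta-c)\mid c\in K\}.
$$
This is the real number attached to Kuhlmann's cut in \cite[Section 2]{C}. It does not depend on $\Theta$, since the other Artin-Schreier generators lie in $\FF_p^{\times}\Theta+K$. It is at most $0$, since the conjugates $\Theta-c$ and $\Theta-c+1$ have equal values. The extension is independent exactly when the distance is $0$ \cite[Proposition 4.2]{Ku}, and the reader may take this as the definition.

\section{Transforms of two dimensional regular local rings}

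Let $R$ be a regular local ring of $K$ with regular parameters $u,v$, and let $m,q$ be relatively prime positive integers. Choose $a,b\in\NN$ with $mb-qa=1$. Put $u'=u^b/v^a$ and $V=v^m/u^q$, so that
\begin{equation}\label{subst}
u=(u')^mV^a,\qquad v=(u')^qV^b.
\end{equation}
We call
$$
R'=R[u',V]_{(u',V-1)}
$$
the $(m,q)$-transform of $R$ with respect to $u,v$. It is a regular local ring with regular parameters $u',V-1$, obtained from $R$ by quadratic transforms. Indeed, give $u,v$ the weights $m,q$ and repeatedly divide the parameter of larger weight by the other one. This ends with two parameters of weight 1 whose ratio is $V^{\pm1}$, and one more quadratic transform gives $R'$.

By (\ref{subst}) we have $\mm_R\subset u'R'$, and for every valuation $\mu$ dominating $R$,
\begin{equation}\label{criterion}
\mu\mbox{ dominates }R'\quad\mbox{if and only if}\quad\mu(V-1)>0.
\end{equation}

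\begin{Definition}
A sequence $R_0\rightarrow R_1\rightarrow\cdots$ of regular local rings of $K$, with regular parameters $u_i,v_i$ in $R_i$, is standard if for every $i$ the ring $R_{i+1}$ is an $(m_{i+1},q_{i+1})$-transform of $R_i$ with respect to $u_i,v_i$, where $m_{i+1}>1$, and $u_{i+1}$ generates $\sqrt{u_iR_{i+1}}$.
\end{Definition}

Each arrow is then a standard sequence of quadratic transforms in the terminology of \cite[Section 3]{C}.

\begin{Lemma}\label{Union}
The union of a standard sequence is the ring of a valuation $\nu$ of $K$ with residue field $k$ and value group $\bigcup_i\ZZ\nu(u_i)$. We have $\nu(u_i)=\nu(u_0)/(m_1\cdots m_i)$.
\end{Lemma}

\begin{proof}
The element $u_i$ is a unit times $u_{i+1}^{m_{i+1}}$ in $R_{i+1}$. So it suffices to show that each nonzero $h\in R_0$ is a unit times a power of $u_i$ in $R_i$ for large $i$. Write $h=u_i^nh_i$ with $h_i\in R_i\setminus u_iR_i$, and let $\ell_i$ be the order of $h_i$ in the discrete valuation ring $R_i/u_iR_i$. We show that $\ell_{i+1}\le\ell_i/m_{i+1}$, so that $\ell_i$ is eventually $0$.

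Use the notation (\ref{subst}) for $R_i\rightarrow R_{i+1}$. Modulo a high power of $\mm_{R_i}$, the element $h_i$ is a polynomial in $u,v$ in which $v^{\ell_i}$ occurs. Let $\rho\le q\ell_i$ be the least weight of its monomials. In the monomials of weight $\rho$, the exponents of $v$ are at most $\ell_i$ and are congruent to each other modulo $m$. Hence
$$
h_i/(u')^\rho\equiv V^jP(V)\pmod{u'R_{i+1}}
$$
for some $j$ and some nonzero $P\in k[V]$ of degree at most $\ell_i/m$. The number $\ell_{i+1}$ is the multiplicity of $1$ as a root of $P$.
\end{proof}

\section{Calculations with Artin-Schreier equations}

Let $R$ be a regular local ring of $K$ with regular parameters $u,v$. Let $\Theta$ be an element of an algebraic closure of $K$ such that $f=\Theta^p-\Theta\in K$, and put $L=K(\Theta)$.

\begin{Definition}
The element $\Theta$ is in normal form with respect to $u,v$, with pole order $n$, if one of the following holds for an integer $e\ge1$.
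$$
\begin{array}{lll}
\mbox{Type 1:}& f=v/u^n,& n=pe.\\
\mbox{Type 2:}& f=\gamma/u^n,& n=pe-1,\quad\gamma\in1+\mm_R.
\end{array}
$$
\end{Definition}

\begin{Lemma}\label{Closure}
Suppose that $\Theta$ is in normal form, and put $t=u^e\Theta$. Then $[L:K]=p$, and the integral closure of $R$ in $L$ is
$$
S=R\oplus Rt\oplus\cdots\oplus Rt^{p-1}.
$$
It is a regular local ring, and $J(S/R)=u^{(p-1)e}S$. Further:
\begin{enumerate}
\item[1)] In type 1, $(x,y)=(u,t)$ are regular parameters in $S$, and $v=y^p-x^{(p-1)e}y$.
\item[2)] In type 2, $(x,y)=(t,v)$ are regular parameters in $S$, and $u=\delta x^p$ with $\delta\in1+\mm_S$.
\end{enumerate}
In particular, the type of $R\rightarrow S$ in the sense of (\ref{types}) is the type of $\Theta$.
\end{Lemma}

\begin{proof}
The element $t$ is a root of $F(T)=T^p-u^{(p-1)e}T-g$, where $g=v$ in type 1 and $g=\gamma u$ in type 2. Let $S=R[T]/(F)$, and write $t$ also for the class of $T$. Since $F\equiv T^p$ modulo $\mm_R$, the ring $S$ is local of dimension two, with maximal ideal $(u,v,t)$. In the two types we have respectively
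$$
v=t^p-u^{(p-1)e}t,\qquad t^p=u\,(\gamma+u^{(p-1)e-1}t).
$$
Thus $S$ is regular, and 1) and 2) hold. In particular $S$ is a normal domain, so $F$ is irreducible over $K$ and $S$ is the integral closure of $R$ in $L$. Finally, $\Omega^1_{S/R}\cong S/F'(t)S=S/u^{(p-1)e}S$.
\end{proof}

\begin{Lemma}\label{Step}
Suppose that $\Theta$ is in normal form with pole order $n$. Let $R'$ be the $(\overline m,\overline q)$-transform of $R$, with regular parameters $u',V-1$ as in (\ref{subst}). Put
$$
n'=n\overline m-\overline q\ \mbox{ in type 1},\qquad n'=n\overline m\ \mbox{ in type 2}.
$$
Then $(u')^{n'}f$ is a unit in $R'$. If $n'>0$ and $n'\equiv0$ or $-1$ modulo $p$, then some $\Theta'\in\Theta+K$ is in normal form, with pole order $n'$, with respect to regular parameters $u',v'$ in $R'$.
\end{Lemma}

\begin{proof}
Write $f=\gamma v^\epsilon/u^n$, where $\gamma=\epsilon=1$ in type 1 and $\epsilon=0$ in type 2. By (\ref{subst}),
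$$
f=\frac{\gamma V^j}{(u')^{n'}},\qquad\mbox{where}\qquad
(-n',\,j)=(-n,\,\epsilon)\begin{pmatrix}\overline m&a\\ \overline q&b\end{pmatrix}.
$$
We have $\gamma\equiv1$ modulo $u'$, so $\gamma V^j\in1+\mm_{R'}$. If $n'\equiv-1$ modulo $p$, take $\Theta'=\Theta$ and $v'=V-1$.

Suppose that $n'=pe'>0$. The vector $(-n,\epsilon)$ is nonzero modulo $p$ and the matrix has determinant 1, so $p\nmid j$. Put $\Theta'=\Theta-(u')^{-e'}$. Then
$$
(\Theta')^p-\Theta'=\frac{v'}{(u')^{n'}},\qquad\mbox{where}\qquad v'=\gamma V^j-1+(u')^{(p-1)e'}.
$$
Modulo $u'$ we have $v'\equiv V^j-1$, which has a simple zero at $V=1$. So $u',v'$ are regular parameters in $R'$.
\end{proof}

It remains to see that the integral closures are also related by a transform.

\begin{Lemma}\label{Upstairs}
Assume all the hypotheses of Lemma \ref{Step}. Let $S$ and $S'$ be the integral closures of $R$ and $R'$ in $L$, with the parameters $x,y$ and $x',y'$ given by Lemma \ref{Closure}. Define relatively prime positive integers $m,q$ and $r\in\{1,p\}$ by
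$$
(rm,rq)=(p\overline m,\overline q)\ \mbox{ in type 1},\qquad (rm,rq)=(\overline m,p\overline q)\ \mbox{ in type 2},
$$
the type being that of $\Theta$. Then $S'$ is the $(m,q)$-transform of $S$ with respect to $x,y$, and $x'$ generates $\sqrt{xS'}$.
\end{Lemma}

\begin{proof}
Both $S'$ and the transform are normal local rings of $L$ which dominate $S$. By Subsection \ref{Notation}, it is enough to show that a valuation $\mu$ of $L$ dominating $S$ dominates one if and only if it dominates the other. Since $S'$ is local and integral over $R'$, $\mu$ dominates $S'$ exactly when it dominates $R'$. Put $Y=y^m/x^q$. By (\ref{criterion}), we must show that the conditions
\begin{equation}\label{two}
\mu(V-1)>0\qquad\mbox{and}\qquad\mu(Y-1)>0
\end{equation}
are equivalent. Write $V=\eta Y^r$. Since $Y^r-1=(Y-1)^r$, it suffices to check that each of the conditions implies $\mu(\eta-1)>0$.

In type 2 we have $\eta=\delta^{-\overline q}\in1+\mm_S$, so this is clear. In type 1 we have $v=y^p(1-\Theta^{1-p})$, so $\eta=(1-\Theta^{1-p})^{\overline m}$. The identities
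$$
(\Theta^p-\Theta)^{\overline m}=V/u^{n'},\qquad\Theta^{p\overline m}=Y^r/u^{n'}
$$
show that either condition in (\ref{two}) forces $\mu(\Theta)<0$, and hence $\mu(\eta-1)>0$.

For the last assertion, $x$, $u$, $u'$ and $x'$ generate ideals of $S'$ with the same radical.
\end{proof}

\section{Prescribed switching of types and prescribed distance}

\begin{Theorem}[{Cutkosky, \cite[Theorem 5.4]{C}}]\label{Main}
Let $A$ be a regular local ring of a function field $K$, with regular parameters $z,w$. Let $\alpha\ge0$ be a real number, and let $\Phi:\NN\rightarrow\{1,2\}$ take the value 1 infinitely often. Then there are an Artin-Schreier extension $K\rightarrow L$ and a commutative diagram
\begin{equation}\label{diagram}
\begin{array}{ccccccc}
S_0&\rightarrow&S_1&\rightarrow&S_2&\rightarrow&\cdots\\
\uparrow&&\uparrow&&\uparrow&&\\
R_0&\rightarrow&R_1&\rightarrow&R_2&\rightarrow&\cdots
\end{array}
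\end{equation}
with $R_0=A$ which have the following properties.
\begin{enumerate}
\item[1)] The rows are standard sequences in $L$ and $K$, with parameters $x_i,y_i$ and $u_i,v_i$, where $(u_0,v_0)=(z,w)$. In particular, their exponents $(m_i,q_i)$ and $(\overline m_i,\overline q_i)$ satisfy $m_i>1$ and $\overline m_i>1$.
\item[2)] For all $i$, the mapping $R_i\rightarrow S_i$ is finite and of type $\Phi(i)$ in these parameters, and $J(S_i/R_i)$ is generated by a positive power of $x_i$.
\item[3)] The valuations $\omega$ and $\nu$ with rings $\bigcup S_i$ and $\bigcup R_i$ make $K\rightarrow L$ a defect extension. With the normalization $\nu(z)=1$,
$$
{\rm dist}(\omega/\nu)=-\alpha.
$$
\end{enumerate}
\end{Theorem}

\begin{proof}
Fix an integer $e_0>\alpha+1$, and let $L=K(\Theta_0)$, where
$$
\Theta_0^p-\Theta_0=\left\{\begin{array}{ll}
w/z^{pe_0}&\mbox{ if }\Phi(0)=1,\\
1/z^{pe_0-1}&\mbox{ if }\Phi(0)=2.
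\end{array}\right.
$$
Starting from $R_0=A$, we construct rings $R_i$ with parameters $u_i,v_i$, and elements $\Theta_i\in\Theta_0+K$ in normal form of type $\Phi(i)$. Writing $n_i$ for the pole order and $D_i=\overline m_1\cdots\overline m_i$, we require that
$$
d_i:=\frac{n_i}{pD_i}>\alpha.
$$
This holds for $i=0$, where $D_0=1$. Given the $i$-th stage, we choose $(\overline m,\overline q)=(\overline m_{i+1},\overline q_{i+1})$ as follows, and let $n_{i+1}$ be the number $n'$ of Lemma \ref{Step}.

If $\Phi(i)=2$, take $\overline q=1$ and $\overline m=2p+\Phi(i+1)-1$. Then $d_{i+1}=d_i$.

If $\Phi(i)=1$, take relatively prime $\overline m>p$ and $\overline q>0$ with $\overline q\equiv\Phi(i+1)-1$ modulo $p$, such that
\begin{equation}\label{interval}
\alpha<d_{i+1}=d_i-\frac{1}{pD_i}\cdot\frac{\overline q}{\overline m}<\alpha+2^{-i}.
\end{equation}
This is possible. Since $d_i>\alpha$, the inequalities ask that $\overline q/\overline m$ lie in a nonempty open interval of positive numbers. If $\overline m$ is a large prime, two consecutive members $\overline q$ of the required congruence class satisfy them, and at least one is prime to $\overline m$.

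In both cases $n_{i+1}>0$ and $n_{i+1}\equiv1-\Phi(i+1)$ modulo $p$. So Lemma \ref{Step} provides the next stage, and it has type $\Phi(i+1)$. The $d_i$ are nonincreasing and (\ref{interval}) holds infinitely often, so $d_i\rightarrow\alpha$.

Let $S_i$ be the integral closure of $R_i$ in $L$. Lemmas \ref{Closure} and \ref{Upstairs} give 1) and 2), because $m_i\ge\overline m_i/p>1$.

By Lemma \ref{Union}, the rows define valuations $\omega$ and $\nu=\omega|K$ with residue field $k$, and $\nu(u_i)=1/D_i$. Their value groups are equal, since $x_i=u_i$ for infinitely many $i$. Any extension of $\nu$ to $L$ dominates every $S_i$, and so equals $\omega$. Thus $K\rightarrow L$ is a defect extension.

By Lemma \ref{Step}, $\nu(\Theta_i^p-\Theta_i)=-n_{i+1}/D_{i+1}<0$. Hence $\omega(\Theta_i)=-d_{i+1}$, and letting $i$ grow gives ${\rm dist}(\omega/\nu)\ge-\alpha$.

For the opposite inequality, let $c\in K$. Choose $h\in K$ with $\nu(h)=-\omega(\Theta_0-c)$. Then $h(\Theta_0-c)\in S_i$ for some $i$. By Lemma \ref{Closure}, $S_i$ has the $R_i$-basis $1,t,\ldots,t^{p-1}$, where $t=u_i^e\Theta_i$ and $pe\ge n_i$. Since $\Theta_0-c\in\Theta_i+K$, the coefficient of $t$ in $h(\Theta_0-c)$ is $h/u_i^e$. This coefficient lies in $R_i$, so
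$$
-\omega(\Theta_0-c)=\nu(h)\ge e/D_i\ge d_i>\alpha.
$$
Therefore ${\rm dist}(\omega/\nu)=-\alpha$.
\end{proof}

\begin{Remark}
In \cite{C}, diagrams such as (\ref{diagram}) are written in particular coordinates, obtained by subtracting polynomials, and the last center of a transform may be any point $V=\beta$ with $\beta\in k^{\times}$. Our diagram can be written in that way too. By (\ref{criterion}), an $(m,q)$-transform is unchanged if $u$ is multiplied by a unit and $v$ is replaced by $\tau v+u^Nh$, with $\tau$ a unit, $h\in R$ and $N>q/m$, provided that $\beta$ is adjusted accordingly.

Let $u^*,v^*$ and $x^*,y^*$ be any regular parameters in $R_i$ and $S_i$ such that $u^*$ and $x^*$ are unit multiples of $u_i$ and $x_i$. For large $N$, choose a polynomial $g_1$ with $v^*-g_1(u^*)\in(v_i,u_i^N)$. In type 2, this element can replace $v_i=y_i$ in both rows, which gives the coordinates of \cite[Theorem 4.3]{C}. In type 1, also choose $g_2$ with $\overline y=y^*-g_2(u^*)\in(y_i,x_i^N)$, and use $u^*,\overline y$ in $S_i$. Since $y_i$ divides $v_i$, the expansion of $v^*$ modulo $\overline y$ as a series in $u^*$ agrees with $g_1$ below degree $N$. Subtracting from $v^*$ the terms of degree at most $pq_{i+1}/m_{i+1}=\overline q_{i+1}/\overline m_{i+1}$ of this series thus gives a permissible replacement for $v_i$. These are the coordinates of \cite[Theorem 4.1]{C}.
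\end{Remark}

\section{An example of independent defect without strong local monomialization}\label{SecTower}

Let $A\rightarrow C$ be an extension of regular local rings of function fields $K\subset M$, dominated by a valuation $\mu$ of rational rank 1. A strong local monomialization above $A\rightarrow C$ is an extension $R\rightarrow B$ of the form (\ref{strong}), where $R\supset A$ and $B\supset C$ are regular local rings of $K$ and $M$ dominated by $\mu$. We will use Abhyankar's factorization theorem \cite[Theorem 3]{Ab}: a regular local ring of $M$ which dominates $C$ is obtained from $C$ by finitely many quadratic transforms.

The case $Q=p^2$ of the following statement is Cutkosky's theorem \cite{C2}.

\begin{Theorem}\label{Tower}
Let $A$ be a regular local ring of a function field $K$, and let $Q\ge3$ be a power of $p$. There are a Galois extension $K\rightarrow M$ of degree $Q$, a regular local ring $C$ of $M$ dominating $A$, and a valuation $\mu$ of rational rank 1 dominating $C$, along which $A\rightarrow C$ has no strong local monomialization. If $Q=p$, then $K\rightarrow M$ is an independent defect Artin-Schreier extension. If $Q=p^2$, it is a tower of two such extensions.
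\end{Theorem}

\begin{proof}
Let $x_0,w$ be regular parameters in $A$, and let $C=A[y_0]$, where $y_0^Q-x_0^{Q-1}y_0=w$. As in Lemma \ref{Closure}, $C$ is a regular local ring with regular parameters $x_0,y_0$, and its quotient field $M$ has degree $Q$ over $K$. The extension is Galois with group $G=\{\sigma_c\mid c\in\FF_Q\}$, where $\sigma_c(y_0)=y_0+cx_0$.

Suppose that $T$ is a $G$-stable regular local ring of $M$ with regular parameters $x,y$ such that
\begin{equation}\label{action}
\sigma_c(x)=x,\qquad\sigma_c(y)=y+cx.
\end{equation}
Put $t=x/y$ and $\phi=t^Q/(1-t^{Q-1})$. Then $\sigma_c(t)=t/(1+ct)$, and $\phi\in K$ because $1/\phi=t^{-Q}-t^{-1}$ is invariant. The $(Q-1,Q-2)$-transform $T'$ of $T$ has regular parameters $t,V-1$, where $V=x/t^{Q-1}$. It is $G$-stable, since $\sigma_c(V)=V(1+ct)^{Q-1}$. The elements
$$
x'=\frac{\phi}{x}=\frac{t}{V(1-t^{Q-1})},\qquad y'=\frac{x'}{t}-1
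$$
are regular parameters in $T'$, and they again satisfy (\ref{action}).

Starting from $T_0=C$ and repeating this step, we get a standard sequence $T_i$ with parameters $x_i,y_i$. Let $\mu$ be its valuation. The ring $\mathcal O_\mu$ is $G$-stable, so $\mu$ is the only extension of $\mu|K$ to $M$. By Lemma \ref{Union}, $\mu$ and $\mu|K$ have residue field $k$, and they have the same value group because $x_i\in K$. The elements $\Theta_i=y_i/x_i$ satisfy
$$
\Theta_{i+1}=\Theta_i-1/x_{i+1}\in\Theta_0+K,\qquad\mu(\Theta_i)=-\mu(x_{i+1})\rightarrow0.
$$
If $Q=p$, it follows that $K\rightarrow M$ is a defect Artin-Schreier extension of distance $0$.

If $Q=p^2$, choose $\lambda\in k$ with $\lambda^{p-1}=-1$, and put $\Psi_i=\lambda(\Theta_i^p-\Theta_i)$. Then $\Psi_0^p-\Psi_0=-\lambda(\Theta_0^Q-\Theta_0)\in K$. So $K\rightarrow K(\Psi_0)\rightarrow M$ is a tower of two defect Artin-Schreier extensions, with generators $\Psi_0$ and $\Theta_0$. We have $\Psi_i\in\Psi_0+K$ and $\mu(\Psi_i)=p\mu(\Theta_i)\rightarrow0$. Thus both distances are $0$.

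Now suppose that $R\rightarrow B$ is a strong local monomialization. Then $B$ has regular parameters $\xi,\eta$ such that $\eta\in K$ and $\delta\xi^a\in K$, for some unit $\delta$ and some $a\ge1$. By the factorization theorem, $B$ occurs among the quadratic transforms of $C$ along $\mu$. In particular, it is $G$-stable. Either $B=T_i$ for some $i$, or $B$ lies strictly between some $T_i$ and $T_{i+1}$.

The automorphism $\sigma_1$ preserves the ideals $\xi B$ and $\eta B$, so its action on $\mm_B/\mm_B^2$ is diagonalizable. By (\ref{action}), this rules out $B=T_i$.

In the remaining case, write $T=T_i$ and use the notation above. Then
$$
B=T[t,s]_{(t,s)},\qquad\mbox{where }s=x/t^j\mbox{ and }1\le j\le Q-2.
$$
Since $s$ divides $x$ and $y$, we have $B/sB=k[t]_{(t)}$. Since $\sigma_c(s)=s(1+ct)^j$, the group $G$ acts on this ring, by $t\mapsto t/(1+ct)$. The rational function $\phi$ of $t$ has degree $Q=|G|$, so the ring of invariants is $k[\phi]_{(\phi)}$. Hence every nonzero invariant has order divisible by $Q$.

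Choose $h\in\phi\,k[\phi]_{(\phi)}\subset K\cap\mm_B^2$ having the same image as $\eta$ in $B/sB$. Then $\eta-h=\tau s$ with $\tau\in B$, and $\tau$ is a unit because $\eta\notin\mm_B^2$. Thus
$$
\frac{x}{\eta-h}=\frac{t^j}{\tau}
$$
lies in $K\cap B$. Its image in $B/sB$ is an invariant of order $j$, with $0<j<Q$. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} S. Abhyankar, On the valuations centered in a local domain, Amer. J. Math. 78 (1956), 321--348.

\bibitem{B} N. Bourbaki, Commutative Algebra, Chapters 1--7, Springer, 1989.

\bibitem{C0} S.D. Cutkosky, Local monomialization and factorization of morphisms, Ast\'erisque 260, 1999.

\bibitem{C} S.D. Cutkosky, Erratic birational behavior of mappings in positive characteristic, Math. Nachr. 296 (2023), no. 11; arXiv:2111.12818.

\bibitem{C2} S.D. Cutkosky, A counterexample to strong local monomialization in a tower of two independent defect Artin-Schreier extensions, Ann. Fac. Sci. Toulouse Math. (6) 33 (2024), 915--935.

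\bibitem{CP} S.D. Cutkosky and O. Piltant, Ramification of valuations, Adv. Math. 183 (2004), 1--79.

\bibitem{EG} S. ElHitti and L. Ghezzi, Dependent Artin-Schreier defect extensions and strong monomialization, J. Pure Appl. Algebra 220 (2016), 1331--1342.

\bibitem{Ka} K. Kato, Class field theory, $\mathcal D$-modules, and ramification on higher dimensional schemes, I, Amer. J. Math. 116 (1994), 757--784.

\bibitem{Ku} F.-V. Kuhlmann, A classification of Artin-Schreier defect extensions and characterizations of defectless fields, Illinois J. Math. 54 (2010), 397--448.

\bibitem{Ku2} F.-V. Kuhlmann, The defect, in Commutative Algebra: Noetherian and non-Noetherian Perspectives, Springer, 2011, 277--318.

\bibitem{KP} F.-V. Kuhlmann and O. Piltant, Higher ramification groups for Artin-Schreier defect extensions, manuscript, 2012.

\bibitem{Pi} O. Piltant, On the Jung method in positive characteristic, Ann. Inst. Fourier 53 (2003), 1237--1258.

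\bibitem{T} V. Thatte, Ramification theory for Artin-Schreier extensions of valuation rings, J. Algebra 456 (2016); arXiv:1410.3171.

\bibitem{Z} O. Zariski, The reduction of the singularities of an algebraic surface, Ann. of Math. 40 (1939), 639--689.

\end{thebibliography}
\end{document}
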